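\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\la}{\lambda}

\begin{document}
\title{Giambelli identities from one column expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Giambelli identity for functions defined by a generalized Jacobi\,--\,Trudi determinant, in the full form stated by Jing and Rozhkovskaya. One column of the determinant is replaced by a column of hook functions, and the expansion along this column is the inductive step. The argument works over any commutative ring. It needs no Newton identity, no lemma on complementary sets of indices, and no computation of an overall sign.
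\end{abstract}
\maketitle

\section{Introduction}

The classical Giambelli identity \cite{G} writes a Schur function as a determinant of Schur functions of hook shape. It is a formal consequence of the Jacobi\,--\,Trudi identity, and so it persists for many analogues of symmetric functions, notably Macdonald's ninth variation \cite{Md1}. Jing and Rozhkovskaya \cite[Theorem 3.1]{JR} proved it for the generalized Schur functions that underlie their construction of vertex operators. Their theorem expresses $s_\la$ by two determinants of hook functions: one of any size $n\ge l(\la)$, and one whose size is the length of the diagonal of $\la$. The goal of this note is a simpler proof of that theorem.

The standard derivation is that of Macdonald \cite[I.3, Examples 9 and 21]{Md}, followed by Sergeev and Veselov \cite{SV} and by \cite{JR}. It has four steps. The Jacobi\,--\,Trudi matrix is multiplied by an auxiliary matrix, which is shown to have determinant $1$. The lower rows of the product are shown to be signed unit vectors; in \cite{JR} this comes from a generalized Newton identity. The columns that survive the removal of these rows are identified by a lemma on complementary sets \cite[I, (1.7)]{Md}. Finally, the sign produced by the removal is computed.

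Other approaches start from more structure. The identity and its relatives can be obtained from Bazin's theorem on minors \cite{LP,KY}, from coordinates on the big cell of a Grassmannian \cite{EH}, or from the Pl\"ucker relations written in Frobenius notation \cite{NOS}. For classical Schur functions there is also a combinatorial proof \cite{ER}, and a proof by successive transformations of border strip decompositions \cite{CYY}.

Our proof rests on two observations. First, the last column of an $n\times n$ Jacobi\,--\,Trudi matrix may be traded for a first column consisting of hook functions with leg $n-1$. Second, if $n$ is exactly the length of $\la$, every entry of this column below the diagonal square of $\la$ is a determinant with a repeated row. The minors of the remaining entries are Jacobi\,--\,Trudi determinants of smaller partitions, with their rows already in the correct order. The expansion along this column is therefore, term by term, the expansion of the Giambelli determinant along its first column. An induction and one count of boxes take the place of the four steps above.

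The ingredients have precedents. Hook functions with negative arm, and their expansion along the first row, are used in \cite{Md,SV}. Lemma \ref{lem} is an instance of the Pl\"ucker relations, and the recursion (\ref{rec}) is, up to the order of the legs, a special case of \cite[Corollary 2.3]{NOS}. That paper also argues by induction on the length of the diagonal, and \cite[Section 2.2]{MM} proves a related determinant formula by induction and Laplace expansion. Our contribution is the direct derivation of (\ref{rec}) for the longest leg, where the translation between Frobenius coordinates and complementary sets, with its signs, can be avoided.

Section 2 fixes notation and recalls the classical statement. Section 3 contains the complete proof, which uses only multilinearity, alternation and cofactor expansion of determinants. Section 4 lists some families to which it applies.

\section{Classical Giambelli identity}

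Let $\la=(\la_1\ge\la_2\ge\dots)$ be a partition with $l(\la)$ nonzero parts, and let $\la'_j=\#\{k:\la_k\ge j\}$ be the length of its $j$th column. The sequence $\la_i-i$ is strictly decreasing. The number $r$ of its nonnegative terms is the \emph{rank} of $\la$, that is, the length of the diagonal. In Frobenius notation $\la=(\al_1,\dots,\al_r|\bet_1,\dots,\bet_r)$, where the \emph{arms} and the \emph{legs} are
\[
\al_i=\la_i-i,\qquad \bet_i=\la'_i-i\qquad(1\le i\le r).
\]
Note that $\la_k\ge r$ for $k\le r$, and that $\bet_1=l(\la)-1$ if $r\ge1$. The hook $(a+1,1^b)$ is written $(a|b)$.

For ordinary Schur functions, with $h_k$ the complete symmetric functions, the Jacobi\,--\,Trudi and Giambelli identities read
\[
s_\la=\det[h_{\la_i-i+j}]_{1\le i,j\le l(\la)},\qquad
s_\la=\det[s_{(\al_i|\bet_j)}]_{1\le i,j\le r}.
\]
They correspond to the choice $h^{(p)}_k=h_{k+p}$ in the next section.

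\section{General Jacobi\,--\,Trudi and Giambelli identities}

\subsection*{Generalized Schur functions}
Let $B$ be a commutative ring with $1$, and let $h^{(p)}_k\in B$ ($p\ge0$, $k\in\bZ$) be any elements such that
\begin{align}\label{tri}
h^{(p)}_{-p}=1,\qquad h^{(p)}_k=0\quad\text{for}\quad k<-p.
\end{align}
In \cite{JR} the ring $B$ is a polynomial algebra, and degree and basis conditions are imposed as well. We do not need them.

For integers $a_1,\dots,a_n$ put
\[
[a_1,\dots,a_n]=\det\left[h^{(j-1)}_{a_i+1}\right]_{1\le i,j\le n},
\]
an empty determinant being $1$. The \emph{generalized Schur function} of a partition $\la$ is
\begin{align}\label{jt}
s_\la=[\la_1-1,\dots,\la_n-n],\qquad n\ge l(\la).
\end{align}
This does not depend on $n$, because for $\la_n=0$ the last row of the matrix is $(0,\dots,0,1)$ by (\ref{tri}). In particular, $[-1,\dots,-n]=s_\emptyset=1$.

\subsection*{Hook functions}
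For $a\in\bZ$ and $b\ge0$ define
\begin{align}\label{hook}
s_{(a|b)}=[a,-1,\dots,-b].
\end{align}
For $a\ge 0$ this is the function (\ref{jt}) of the hook $(a+1,1^b)$. A determinant with two equal rows is zero, so
\begin{align}\label{zero}
s_{(a|b)}=0\quad\text{for}\quad -b\le a\le-1.
\end{align}
Expansion of (\ref{hook}) along the first row gives
\begin{align}\label{row}
s_{(a|b)}=\sum_{p=0}^{b}(-1)^p\,h^{(p)}_{a+1}\,c_{p,b},\qquad c_{b,b}=[-1,\dots,-b]=1,
\end{align}
where the minors $c_{p,b}$ do not depend on $a$.

\begin{remark}
Our hook functions coincide with those of \cite{JR} for all $a\in\bZ$ and $b\ge0$. Indeed, by (\ref{tri}) the matrix of the minor $c_{p,b}$ is block upper triangular, with a unitriangular first block of size $p$. Hence
\[
c_{p,b}=\det\left[h^{(p+j)}_{1-p-i}\right]_{1\le i,j\le b-p}.
\]
This is the definition of the generalized elementary function $e^{(-p)}_{-b}$ in \cite{JR}, and (\ref{row}) is then the formula that defines $s_{(a|b)}$ there. The values of $c_{p,b}$ for $p<b$ play no role below.
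\end{remark}

\subsection*{General Giambelli identities}
A hat marks an omitted entry.

\begin{lemma}\label{lem}
For $n\ge1$ and any integers $a_1,\dots,a_n$,
\begin{align}\label{key}
[a_1,\dots,a_n]=\sum_{i=1}^{n}(-1)^{i-1}\,s_{(a_i|n-1)}\,[a_1,\dots,\widehat{a_i},\dots,a_n].
\end{align}
\end{lemma}

\begin{proof}
Consider the columns $C_p=(h^{(p)}_{a_i+1})_{1\le i\le n}$ and $S=(s_{(a_i|n-1)})_{1\le i\le n}$. By (\ref{row}), $S$ is $(-1)^{n-1}C_{n-1}$ plus a linear combination of $C_0,\dots,C_{n-2}$. Therefore
\[
[a_1,\dots,a_n]=\det(C_0,\dots,C_{n-1})=\det(S,C_0,\dots,C_{n-2}).
\]
Expand the last determinant along $S$.
\end{proof}

\begin{theorem}\label{main}
For every partition $\la=(\al_1,\dots,\al_r|\bet_1,\dots,\bet_r)$ and every $n\ge l(\la)$,
\begin{align}\label{giambelli}
s_\la=\det[s_{(\la_i-i|n-j)}]_{1\le i,j\le n}=\det[s_{(\al_i|\bet_j)}]_{1\le i,j\le r}.
\end{align}
\end{theorem}

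\begin{proof}
For any integers $a_1,\dots,a_n$ we have $[a_1,\dots,a_n]=\det[s_{(a_i|n-j)}]_{1\le i,j\le n}$. This follows by induction on $n$, since (\ref{key}) is the expansion of that determinant along its first column. The choice $a_i=\la_i-i$ gives the first equality.

We show that $s_\la=\det[s_{(\al_i|\bet_j)}]$ by induction on $r$. Both sides are $1$ for $r=0$. For $r\ge1$, apply (\ref{key}) to $a_i=\la_i-i$ with $n=l(\la)=\bet_1+1$.

If $r<i\le n$, then $1\le\la_i<i$. Thus $-(n-1)\le a_i\le-1$, and the $i$th term vanishes by (\ref{zero}).

If $i\le r$, consider the partition
\[
\mu=(\la_1,\dots,\la_{i-1},\ \la_{i+1}-1,\dots,\la_n-1).
\]
The numbers $\mu_j-j$ for $1\le j\le n-1$ are $a_1,\dots,\widehat{a_i},\dots,a_n$. So the bracket in the $i$th term is $s_\mu$, and $\mu$ has rank $r-1$ and arms $\al_1,\dots,\widehat{\al_i},\dots,\al_r$. For $1\le j<r$ we have $\la_1\ge\dots\ge\la_i\ge r\ge j+1$, whence
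\[
\mu'_j=(i-1)+\#\{k>i:\la_k\ge j+1\}=\la'_{j+1}-1.
\]
So the legs of $\mu$ are $\bet_2,\dots,\bet_r$.

Identity (\ref{key}) now reads
\begin{align}\label{rec}
s_\la=\sum_{i=1}^{r}(-1)^{i-1}\,s_{(\al_i|\bet_1)}\,
s_{(\al_1,\dots,\widehat{\al_i},\dots,\al_r|\bet_2,\dots,\bet_r)}.
\end{align}
By the induction hypothesis, the right-hand side is the expansion of $\det[s_{(\al_i|\bet_j)}]$ along its first column.
\end{proof}

\begin{example}
Take $\la=(4,3,1,1)=(3,1|3,0)$. Since $s_{(-2|3)}=s_{(-3|3)}=0$, formula (\ref{key}) gives
\begin{align*}
s_\la=[3,1,-2,-3]&=s_{(3|3)}\,[1,-2,-3]-s_{(1|3)}\,[3,-2,-3]\\
&=s_{(3|3)}\,s_{(1|0)}-s_{(1|3)}\,s_{(3|0)}.
\end{align*}
\end{example}

\section{Applications}

To apply Theorem \ref{main} to a family with a Jacobi\,--\,Trudi formula of the form (\ref{jt}), one only has to check (\ref{tri}). We do this for three families considered in \cite{JR}, where the resulting identities are already known.

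\subsection*{Characters of classical Lie algebras}
Let $J_k$ be the universal orthogonal or symplectic character of the one-row shape $(k)$, with $J_0=1$ and $J_k=0$ for $k<0$. The universal characters \cite{KT} are given by (\ref{jt}) with $h^{(0)}_k=J_k$ and $h^{(p)}_k=J_{k+p}+J_{k-p}$ for $p>0$. If $p>0$ and $k\le-p$, the second summand is zero, and (\ref{tri}) follows.

\subsection*{Shifted Schur functions}
By \cite[Theorem 13.1]{OO}, the shifted Schur functions are given by (\ref{jt}) with $h^{(p)}_k=\phi^p(h^*_{k+p})$. Here $h^*_k$ are the complete shifted symmetric functions, and $\phi$ is the algebra automorphism with $\phi(h^*_k)=h^*_k+(k-1)h^*_{k-1}$. Condition (\ref{tri}) holds because $h^*_0=1$ and $h^*_k=0$ for $k<0$.

\subsection*{Linear recurrence}
The generalized Schur polynomials of \cite{SV} are given by (\ref{jt}) with $h^{(0)}_0=1$, $h^{(0)}_k=0$ for $k<0$, and a recurrence of the form
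\[
h^{(p+1)}_k=h^{(p)}_{k+1}+u_k\,h^{(p)}_k+v_k\,h^{(p)}_{k-1}
\]
with scalar coefficients $u_k,v_k$. Here (\ref{tri}) follows by induction on $p$.

\end{document}
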